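\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newenvironment{proof}{\noindent{\bf Proof:}}{\hfill$\Box$\medskip}
\newcommand{\FF}{\mathcal{F}}

\begin{document}
\title{The Densest Packings of Ferrers Shapes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Alon, B\'ona and Spencer proved that the largest number of distinct Ferrers
shapes of size $n$ that fit, without overlapping, in an $n\times p(n)$
rectangle has order $p(n)/\log n$. We show that this number is
\[
\frac{\pi^2}{3\log 2}\cdot
\frac{p(n)}{\log n-2\log\log\log n+\log(24/\pi^2)+o(1)} .
\]
If the shapes may only be translated, the leading constant is halved. We also
find, to the same accuracy, the smallest rectangle of width $n$ that holds all
$p(n)$ shapes.
\end{abstract}

\section{Introduction}

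Let $p(n)$ be the number of partitions
$\lambda_1\ge\lambda_2\ge\cdots$ of $n$. The {\em Ferrers shape} of such a
partition consists of $n$ unit boxes in left-justified rows, with $\lambda_i$
boxes in the $i$th row from the bottom. Its column lengths
$\lambda'_1\ge\lambda'_2\ge\cdots$ form the {\em conjugate} partition. In a
{\em packing}, shapes are placed with disjoint interiors and with sides parallel
to the axes. They may be reflected, or turned through multiples of $90^\circ$,
unless we say that only translations are allowed. Shapes are {\em distinct} if
they come from different partitions.

Wilf asked whether, for large $n$, the $p(n)$ shapes of size $n$ tile an
$n\times p(n)$ rectangle. Let $M(n)$ be the largest number of distinct shapes of
size $n$ that can be packed in this rectangle, so that $M(n)/p(n)$ is the largest
fraction of its area that can be covered. Let $M_0(n)$ be the corresponding
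number when only translations are allowed. Alon, B\'ona and Spencer \cite{ABS}
settled Wilf's question by proving that $M(n)=\Theta(p(n)/\log n)$. Their upper
and lower bounds differ by a constant factor, and we know of no later work that
narrows the gap. Here we close it, and find the next two terms as well.

\begin{theorem}\label{t1}
We have
\begin{align*}
M(n)&=\frac{\pi^2}{3\log 2}\cdot
\frac{p(n)}{\log n-2\log\log\log n+\log(24/\pi^2)+o(1)},\\
M_0(n)&=\frac{\pi^2}{6\log 2}\cdot
\frac{p(n)}{\log n-2\log\log\log n+\log(12/\pi^2)+o(1)},
\end{align*}
where both $o(1)$-terms are $O(\log\log\log n/\log\log n)$.
\end{theorem}

Thus the best packing covers a fraction $(4.746\ldots+o(1))/\log n$ of the
rectangle. The diagonal stacking by translates used in \cite{ABS} has the right
order of magnitude, but it misses the optimum by a factor of at least $2-o(1)$.

The theorem follows from a formula that applies to every large family $\FF$ of
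shapes. Let $A(\FF)$ be the least area of a rectangle of width $n$ in which all
members of $\FF$ can be packed, and let $A_0(\FF)$ be the least such area when
only translations are allowed.

\begin{theorem}\label{t2}
Put $d=(\sqrt6\log 2/\pi)\sqrt n$. Uniformly for all families $\FF$ of at least
$p(n)/\log^2n$ distinct Ferrers shapes of size $n$,
\begin{align*}
A(\FF)&=\frac d2\sum_{F\in\FF}\bigl(\lambda_1(F)+\lambda_1'(F)\bigr)
+O\Bigl(\frac{n|\FF|}{(\log n)^{1/4}}\Bigr),\\
A_0(\FF)&=d\sum_{F\in\FF}\bigl(\lambda_1(F)+\lambda_1'(F)-d\bigr)
+O\Bigl(\frac{n|\FF|}{(\log n)^{1/4}}\Bigr).
\end{align*}
\end{theorem}

The triple logarithm in Theorem \ref{t1} appears because only a small fraction
of the shapes is packed, so one can select those whose first row and first column
are unusually short. It disappears when every shape must be used. Alon,
D\c{e}bski, Grytczuk and Przyby{\l}o \cite{ADGP} recently considered the least
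$t$ for which translates of all $p(n)$ shapes fit in an $n\times t$ rectangle,
and deduced from \cite{ABS} that it is $\Omega(p(n)\log n)$. Call this number
$t_0(n)$, and write $t(n)$ when the shapes may also be turned and reflected.

\begin{corollary}\label{c1}
With $\gamma$ denoting Euler's constant,
\begin{align*}
t(n)&=\frac{3\log2}{\pi^2}\,p(n)
\Bigl(\log n+2\gamma+\log\frac6{\pi^2}+o(1)\Bigr),\\
t_0(n)&=\frac{6\log2}{\pi^2}\,p(n)
\Bigl(\log n+2\gamma+\log\frac3{\pi^2}+o(1)\Bigr).
\end{align*}
\end{corollary}

Two ideas are taken from \cite{ABS}: nearby shapes with the same orientation are
linearly ordered, and good packings stack the shapes along diagonals. To these we
add a construction in which two opposite stacks interlock, and a way of attaching
two thin rectangles to each shape of an arbitrary packing so that no point is
covered more than twice.

The facts we use about random partitions are known. The limit shape is studied in
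\cite{SzT,V,P1}. The distribution of $\lambda_1$ is due to Erd\H{o}s and Lehner
\cite{EL}, and the joint distribution of $\lambda_1$ and $\lambda_1'$, with a
better error term than we need, is due to Pittel \cite{P2}. Section 2 gives short
proofs of the versions we require, and Section 3 contains the packing arguments.
All logarithms are natural, all implied constants are absolute, and $n$ is always
taken to be large.

\section{The geometry of a typical Ferrers shape}

We use the notation
\[
c=\frac{\pi}{\sqrt6},\quad u=\frac{\sqrt n}{c},\quad q=e^{-1/u},\quad
s=\log 2,\quad \Lambda=\log\log n,
\]
so that $d=su$, and we put $\varphi(x)=-\log(1-e^{-x})$. Note that
$\varphi(s)=s$. The formula of Hardy and Ramanujan (see \cite{A}) gives
$p(n)=(1+O(n^{-1/2}))e^{2c\sqrt n}/(4\sqrt3\,n)$. Consequently
\begin{equation}\label{ratio}
\frac{p(n-j)}{p(n)}=
\begin{cases}
q^j\bigl(1+O(n^{-1/2}\log^6n)\bigr)&\text{for }0\le j\le u\log^3n,\\
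O(nq^j)&\text{for }0\le j\le n.
\end{cases}
\end{equation}
For a shape of size $n$ let
\[
X=ue^{-\lambda_1/u},\qquad Y=ue^{-\lambda_1'/u}.
\]

\begin{lemma}\label{l1}
A uniformly random Ferrers shape of size $n$ has the following properties.
\begin{itemize}
\item[I.] Uniformly for $\alpha,\beta\ge0$,
$\Pr(X\ge\alpha,\,Y\ge\beta)=e^{-\alpha-\beta}+O(e^{-\sqrt{\log n}})$.
\item[II.] $\Pr(\max(\lambda_1,\lambda_1')>5u\log n)=O(n^{-3})$.
\item[III.] With probability $1-O(1/n)$, for every integer $m\ge u/10$ the number
of rows of length at least $m$ is within $2u^{2/3}$ of $u\varphi(m/u)$, and the
same holds for columns.
\end{itemize}
\end{lemma}

\begin{proof}
\begin{itemize}
\item[I.] By monotonicity and a passage to the limit, it suffices to treat
$0<\alpha,\beta\le\sqrt{\log n}$. Put $m=\lfloor u\log(u/\alpha)\rfloor$ and
$r=\lfloor u\log(u/\beta)\rfloor$. We are counting partitions with at most $r$
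parts, each at most $m$. Their generating function is
$\prod_{i=1}^r(1-z^{m+i})/(1-z^i)$, see \cite{A}. Hence the probability in
question is $\sum_{j\le n}\psi_j\,p(n-j)/p(n)$, where
\[
\Psi(z)=\sum_{j\ge0}\psi_jz^j=\prod_{m<i\le m+r}(1-z^i)\prod_{i>r}(1-z^i).
\]
Since $q^m=(1+O(1/u))\alpha/u$ and $q^r=(1+O(1/u))\beta/u$, taking logarithms
gives $\Psi(q)=e^{-\alpha-\beta}+O(\log n/u)$.

For $z=q^{1-1/\log n}$, both $z^m$ and $z^r$ are $O(\sqrt{\log n}/u)$, and so
\[
\sum_j|\psi_j|z^j\le\exp\Bigl(\frac{z^m+z^r}{1-z}\Bigr)=n^{o(1)}.
\]
It follows that $\sum_j|\psi_j|q^j\le n^{o(1)}$, and that the terms with
$j>u\log^3n$ contribute at most $n^{o(1)}e^{-\log^2n}$ to this sum. By
(\ref{ratio}), the probability therefore differs from $\Psi(q)$ by at most
$n^{-1/2+o(1)}$.

\item[II.] At most $p(n-j)$ partitions have $\lambda_1=j$. Sum the second
estimate in (\ref{ratio}) over $j>5u\log n$, and take conjugates to handle
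$\lambda_1'$.

\item[III.] We use Fristedt's conditioning method \cite{F}. Let $Z_1,Z_2,\ldots$
be independent, with $\Pr(Z_j\ge i)=q^{ij}$ for $i\ge0$. Conditioned on
$\sum jZ_j=n$, they are the multiplicities of the parts of a uniform partition of
$n$. As $\int_0^\infty\varphi=c^2$, the condition has probability
\[
p(n)q^n\prod_{j\ge1}(1-q^j)\ge p(n)e^{-n/u-c^2u}=p(n)e^{-2c\sqrt n}=\Omega(1/n).
\]
For $m\ge u/10$, the sum $W=\sum_{j\ge m}Z_j$ has mean $u\varphi(m/u)+O(1)$. For
$|\theta|\le1/20$ and $j\ge m$, the second derivative of
$\log\mathbb{E}e^{\theta Z_j}$ is $q^je^\theta/(1-q^je^\theta)^2=O(q^j)$. Hence
$\log\mathbb{E}e^{\theta(W-\mathbb{E}W)}=O(u\theta^2)$, and Markov's inequality
gives
\[
\Pr(|W-\mathbb{E}W|>u^{2/3})\le e^{-\Omega(u^{1/3})}.
\]
Sum over $m\le n$ and divide by the probability of the condition. For $m>n$ the
assertion is trivial, and for columns it follows by conjugation.
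\end{itemize}
\end{proof}

Call a shape {\em typical} if it has the property in III and both $X$ and $Y$ lie
in $[(\log n)^{-5},5\Lambda]$. By Lemma \ref{l1}, all but $O(p(n)/\log^5n)$
shapes are typical. Put
\[
L=\log u-\Lambda,\qquad D=\lceil6\Lambda\rceil,\qquad \eta=(\log n)^{-2}.
\]
Every typical shape satisfies
\begin{equation}\label{arms}
L\le\frac{\lambda_1-1}{u},\ \frac{\lambda_1'-1}{u}\le L+D .
\end{equation}

\section{The proof of the main results}

We begin with Theorem \ref{t2}, and first dispose of the members of $\FF$ that
are not typical. By Lemma \ref{l1}, II, all but $O(p(n)/n^3)$ of them fit in a
square of side $\lceil5u\log n\rceil$, and each of the rest fits in a square of
side $n$. These squares can be arranged in a rectangle of width $n$ and area
$O(np(n)/\log^3n)=O(n|\FF|/\log n)$. The contribution of the same shapes to the
main terms in Theorem \ref{t2} is also $O(n|\FF|/\log n)$. It therefore suffices
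to estimate the area needed for the typical members.

\medskip
Consider any packing of $N$ typical shapes in a rectangle $R$. Until the end of
Lemma \ref{l3} we take $u$ as the unit of length.

The {\em apex} of a placed shape $F$ will be the centre of its corner box. Its
two {\em arms} are the closed segments from the apex to the centres of the last
boxes of the first row and of the first column. Let $\ell_1(F)$ be the length of
the horizontal arm and $\ell_2(F)$ that of the vertical arm. By (\ref{arms}),
both lie in $[L,L+D]$. The directions of the two arms form the {\em orientation}
of $F$, so there are four orientations.

In the {\em coordinates of $F$}, the origin is the apex and the two arms lie on
the positive $x$-axis and the positive $y$-axis, the $x$-axis being horizontal.
In these coordinates the {\em frame} of $F$ is
$[0,\ell_1(F)]\times[0,\ell_2(F)]$, which is a subset of $R$, and the {\em core}
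of $F$ is
\[
\{(x,y)\in[0,2]^2:\ e^{-x}+e^{-y}\ge1+\eta\}.
\]
The core lies in the interior of $F$. Indeed, a point of the core with $x\ge1/10$
has $y\le\varphi(x)-\log(1+\eta)$, whereas III determines the height of $F$ over
$x$ to within $O(u^{-1/3})=o(\eta)$. For $x<1/10$ we use $\varphi(1/10)>2.3$. The
arms lie in the interior too, so {\em no arm or core of one shape meets an arm or
core of another}. This and (\ref{arms}) are all that we use for the lower bound
on the area.

Suppose that $F\ne G$ have the same orientation and that their frames meet. Let
$(g_1,g_2)$ be the apex of $G$ in the coordinates of $F$. If $g_1\ge0\ge g_2$,
then $(g_1,0)$ lies on an arm of each shape. If $g_1\le0\le g_2$, then so does
$(0,g_2)$. Hence
\begin{equation}\label{order}
\text{either }g_1,g_2>0\quad\text{or}\quad g_1,g_2<0 .
\end{equation}

Now consider the shapes other than $F$ that have the orientation of $F$ and whose
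apex lies in $[0,L]^2$, in the coordinates of $F$. Their frames all contain
$(L,L)$, so by (\ref{order}) their apexes increase in both coordinates
simultaneously. The first of these shapes is the {\em successor} $F^+$ of $F$.
Let $(a^*,b^*)$ be its apex, with $a^*=b^*=\infty$ if there is no successor, and
put
\[
a(F)=\min(a^*,2),\qquad b(F)=\min(b^*,2),\qquad \xi(F)=a(F)+b(F)-2s .
\]
Set $\delta=L^{-1/3}$. We call $F$ {\em balanced} if both $a=a(F)$ and $b=b(F)$
are within $\delta$ of $s$. A balanced shape has a successor, with apex $(a,b)$.
We claim that
\begin{equation}\label{excess}
\xi(F)\ge-2\eta\ \text{ for all }F,\qquad
\xi(F)\ge\delta^2/10\ \text{ if $F$ is not balanced.}
\end{equation}
This is clear if $\max(a,b)=2$. Otherwise $(a,b)$ is the apex of $F^+$ and lies
outside the core of $F$. The inequality $e^{-a}+e^{-b}<1+\eta$ then gives
\[
\xi(F)\ge2\log\cosh\frac{a-b}2-2\eta\ge\frac{(a-b)^2}6-2\eta .
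\]
If $F$ is not balanced, then $|a-b|>\delta$ or $|\xi(F)|>\delta$. Since
$\eta=o(\delta^2)$, (\ref{excess}) follows.

Put $k=2D+4$, $F_0=F$ and $F_{j+1}=F_j^+$. We call $F$ {\em regular} if
$F_0,\ldots,F_{k-1}$ all exist and are balanced. In that case $F_k$ exists, and
its apex $(x_F,y_F)$ in the coordinates of $F$ satisfies
\[
D+2\le x_F,\,y_F\le k,
\]
because $0.6<s-\delta$ and $s+\delta<1$. Each point $(t,y_F)$ with
$L\le t\le L+D+2$ lies on the horizontal arm of $F_k$ and is not its apex.
Therefore, in the coordinates of a regular shape $F$,
\begin{equation}\label{wall}
\text{no vertical arm contains a point $(t,y_F)$ with $L\le t\le L+D+2$.}
\end{equation}

Finally, we attach to each shape two open rectangles inside its frame. In the
coordinates of $F$ they are
\[
\begin{array}{lll}
H(F)=(0,\ell_1-3\delta)\times(0,b),&V(F)=(0,a)\times(0,\ell_2-3\delta)
&\text{if $F$ is regular},\\[3pt]
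H(F)=(k,L-k)\times(0,b),&V(F)=(0,a)\times(k,L-k)&\text{otherwise},
\end{array}
\]
where $\ell_1,\ell_2,a,b$ are those of $F$. All these definitions are symmetric
under an exchange of the two axes, which interchanges $H$ and $V$.

\begin{lemma}\label{l2}
Let $F\ne G$ be shapes of the packing. Then $H(F)\cap V(G)=\emptyset$. If their
horizontal arms point the same way, then $H(F)\cap H(G)=\emptyset$. If their
vertical arms point the same way, then $V(F)\cap V(G)=\emptyset$.
\end{lemma}

\begin{proof}
Suppose that $z$ lies in one of these intersections. We work in the coordinates
of $F$, in which $z=(x,y)$ and the apex of $G$ is $(g_1,g_2)$.

\medskip\noindent
{\em Case 1: $F$ and $G$ have the same orientation.} By (\ref{order}), exchanging
the names if necessary, we may assume that $g_1,g_2>0$. Exchanging the axes if
necessary, we may assume that $z\in H(F)$. Then $g_1<x$ and $g_2<y<b(F)$. If
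$g_1\le L$, the definition of the successor gives $b(F)\le g_2$, which is false.
So $L<g_1<x<L+D$, and in particular $F$ is regular. The vertical arm of $G$ runs
from a height below $2$ to a height above $L$. It therefore contains $(g_1,y_F)$,
contrary to (\ref{wall}).

\medskip\noindent
{\em Case 2: $z\in H(F)\cap H(G)$, the horizontal arms point the same way, and
the vertical arms point opposite ways.} Exchanging the names if necessary, we may
assume that $g_1\le0$. Since $0<g_2<4$, the point $(0,g_2)$ lies on the vertical
arm of $F$. It also lies on the horizontal arm of $G$, which runs from abscissa
$g_1$ to beyond $x$. This is impossible. The corresponding case for
$V(F)\cap V(G)$ follows by exchanging the axes.

\medskip
It remains to consider $z\in H(F)\cap V(G)$ when the orientations differ.
Exchanging both the axes and the names if necessary, we may assume that the
horizontal arms point opposite ways. Let $(x',y')$ denote $z$ in the coordinates
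of $G$. Then
\[
0<y<2,\qquad 0<x'<a(G)\le2,\qquad 0<g_1=x+x'<L+D+2 .
\]

\noindent
{\em Case 3: the vertical arms point the same way.} Here $g_2=y-y'$, so that
$g_2<2$ and $g_2+\ell_2(G)>0$. If $g_2\le0$, the vertical arm of $G$ contains
$(g_1,0)$, which forces $g_1>\ell_1(F)$. If $g_2>0$, the vertical arm of $F$
contains $(0,g_2)$, which forces $g_1>\ell_1(G)$. In both cases $g_1>L$. Thus
$x>L-2$, and $F$ is regular.

By (\ref{wall}), the vertical arm of $G$ ends below height $y_F\le k$. Hence
$g_2<k-L$ and $y'>L-k$, so $G$ is regular as well. The vertical arm of $G_k$ has
abscissa $g_1-x_G\in(0,L)$. It starts at height $g_2+y_G<2k-L<0$, and it ends at
height at least
\[
g_2+y_G+L>-(L+D)+(D+2)+L>0 .
\]
So it crosses the horizontal arm of $F$. This is impossible, since $G_k$ and $F$
have different orientations and are therefore different shapes.

\medskip\noindent
{\em Case 4: the vertical arms point opposite ways.} Here $g_2=y+y'>0$. The point
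$(g_1,0)$ cannot lie on both the horizontal arm of $F$ and the vertical arm of
$G$, so $g_1>\ell_1(F)$ or $g_2>\ell_2(G)$. Exchanging both the axes and the names
preserves the present case and swaps these two inequalities, so we may assume
that $g_1>\ell_1(F)$. Again $x>L-2$, and $F$ is regular.

The vertical arm of $G$ descends from height $g_2$ to a height below $y<2$. By
(\ref{wall}), $g_2<y_F\le k$. Thus $y'<k$, so $G$ is regular, and in particular
balanced. In the coordinates of $G$, the horizontal arm of $F$ is the segment
$[t,g_1]\times\{g_2\}$, where $t=g_1-\ell_1(F)$. Since $x<\ell_1(F)-3\delta$,
\[
0<t<x'-3\delta<a(G)-3\delta\le s-2\delta .
\]
If $g_2\ge b(G)$, this segment contains $(a(G),g_2)$, a point of the vertical arm
of $G^+$. If $g_2<b(G)\le s+\delta$, then
\[
e^{-t}+e^{-g_2}\ge\tfrac12\bigl(e^{2\delta}+e^{-\delta}\bigr)\ge1+\delta/2
\ge1+\eta,
\]
so its endpoint $(t,g_2)$ lies in the core of $G$. Both alternatives are
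impossible.
\end{proof}

\begin{lemma}\label{l3}
Let $S=\sum_F(\ell_1(F)+\ell_2(F))$, summed over the $N$ shapes of the packing.
The area of $R$ is at least $sS/2-O(D\delta N)$. If all the shapes have the same
orientation, it is at least $sS-s^2N-O(D\delta N)$.
\end{lemma}

\begin{proof}
Let $U$ be the number of shapes that are not balanced. Two balanced shapes cannot
share a successor. Otherwise they would have the same orientation, their apexes
would differ by at most $2\delta$ in each coordinate, and their cores would meet,
as each core contains $[0,1/2]^2$. If $F$ is not regular, let $j<k$ be the first
index for which $F_j$ is not balanced. Then $F$ is determined by $j$ and $F_j$.
Hence at most $kU$ shapes are not regular.

Write $|\cdot|$ for area. From the definition of the rectangles,
\[
|H(F)|+|V(F)|=s(\ell_1(F)+\ell_2(F))+L\xi(F)+
\begin{cases}O(D\delta)&\text{if $F$ is regular},\\
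O(D)&\text{otherwise.}\end{cases}
\]
Summing and using (\ref{excess}), we get
\[
\sum_F\bigl(|H(F)|+|V(F)|\bigr)\ge
sS-2\eta LN+\frac{L^{1/3}}{10}U-O(D\delta N)-O(D^2U).
\]
Since $D^2=o(L^{1/3})$ and $\eta L=o(\delta)$, the right-hand side is at least
$sS-O(D\delta N)$.

By Lemma \ref{l2}, a point that lies in some $H(F)$ and in some $V(G)$ has $F=G$
and lies in no further rectangle. Any other point lies in rectangles of at most
one kind, and then in at most two, one for each direction of the corresponding
arm. So no point of $R$ is covered more than twice, and the first assertion
follows.

If all orientations agree, the sets $H(F)\cup V(F)$ are pairwise disjoint by
Lemma \ref{l2}. Moreover, $H(F)\cap V(F)$ has area $s^2+O(\delta)$ if $F$ is
regular, and is empty otherwise. This gives the second assertion.
\end{proof}

We now return to the original unit of length. Since $d=su$, $u^2=O(n)$ and
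$D\delta=O((\log n)^{-1/4})$, Lemma \ref{l3} gives both lower bounds in Theorem
\ref{t2}. The next lemma gives both upper bounds, and so completes the proof of
that theorem. Its packings use only integer positions and half-turns.

\begin{lemma}\label{l4}
Any $N$ typical shapes can be packed in a rectangle of width $n$ and area
\[
\frac d2\sum_F\bigl(\lambda_1(F)+\lambda_1'(F)\bigr)+O\Bigl(\frac{nN}{\log n}+n^2\Bigr).
\]
Using only translations, they can be packed in a rectangle of width $n$ and area
$d\sum_F(\lambda_1(F)+\lambda_1'(F)-d)+O(nN/\log n+n^2)$.
\end{lemma}

\begin{proof}
Put $\nu=\lceil\eta u\rceil$, $r=\lceil d\rceil+\nu$, $w=r+\nu$ and
$m=\lceil uL/3\rceil$. Round $\lambda_1$ and $\lambda_1'$ up to multiples $P$ and
$Q$ of $\nu$, and group the shapes by the pair $(P,Q)$. By (\ref{arms}) there are
$O(\log^5n)$ classes, and $w\le m\le\min(P,Q)/2$. Fix one class.

By III, a typical shape has at most $u\varphi(s)+2u^{2/3}\le r$ rows longer than
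$r$. It also has at most $u\varphi(L/3)+2u^{2/3}\le\nu$ rows longer than $m$, and
at most $\nu$ such columns. Hence every shape in the class, with its outer corner
at the origin, is contained in
\[
E=([0,m]\times[0,r])\cup([0,r]\times[0,m])\cup([0,P]\times[0,\nu])
\cup([0,\nu]\times[0,Q]).
\]

We use the familiar fact (see, e.g., \cite{S}) that the L-shaped region
\[
T(P,Q)=([0,P]\times[0,w])\cup([0,w]\times[0,Q])
\]
tiles the plane under the lattice generated by $(w,w)$ and $(P,w-Q)$. Indeed, its
translates by multiples of $(w,w)$ fill the band between two staircases, and the
second vector carries the upper staircase onto the lower one. Since
$E\subset T(P,Q)$, this yields a packing of translates of $E$ with area
$w(P+Q-w)$ per copy.

To use half-turns, take instead the tile $T(P+w,Q)$. Its area is $w(P+Q)$, and
its lattice $\Gamma$ is generated by $(w,w)$ and $(P,-Q)$. Cut it into two squares
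and two bars, as in Figure 1:
\begin{align*}
S_1&=[0,w]^2,&S_2&=[P,P+w]\times[0,w],\\
B_1&=[w,P]\times[0,w],&B_2&=[0,w]\times[w,Q].
\end{align*}

\begin{center}
\setlength{\unitlength}{1pt}
\begin{picture}(270,150)(0,-65)
\put(0,0){\framebox(20,20){$S_1$}}
\put(20,0){\framebox(140,20){$B_1$}}
\put(160,0){\framebox(20,20){$S_2$}}
\put(0,20){\framebox(20,60){$B_2$}}
\put(160,-60){\dashbox{2}(20,60){}}
\put(186,-34){$B_2+(P,-Q)$}
\end{picture}

Figure 1: The cells occupied by $E$ and by its half-turn $E^*$
\end{center}

Let $E^*=(P+w,w)-E$. Then
\[
E\subset S_1\cup B_1\cup B_2,\qquad
E^*\subset S_2\cup B_1\cup\bigl(B_2+(P,-Q)\bigr).
\]
Consider all the sets $E+v$ and $E^*+v$ with $v\in\Gamma$. The interior of each
square of the tiling meets just one of them. The interior of each bar meets two,
and their parts in the bar are interchanged by the half-turn about its centre.
The part of $E$ in $B_1$ has height at most $r$ over the left half of the bar, and
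at most $\nu$ over the right half, because $m\le P/2$. As $r+\nu=w$, it does not
overlap its image under the half-turn. The same argument applies to $B_2$. We
thus have a packing of copies of $E$ with area $w(P+Q)/2$ per copy.

In either packing, the tiles and the copies of $E$ have diameter $O(u\log n)$.
Let $\sigma$ be the area per copy. A rectangle with sides $n$ and $t$ then
contains at least $(n-O(u\log n))(t-O(u\log n))/\sigma$ whole copies. So a class
of $N'$ shapes fits in a rectangle of width $n$ and area
\[
\bigl(1+O(u\log n/n)\bigr)\sigma N'+O(nu\log n).
\]
For each shape in the class we have
\begin{align*}
\tfrac12w(P+Q)&=\tfrac12d(\lambda_1+\lambda_1')+O(n/\log n),\\
w(P+Q-w)&=d(\lambda_1+\lambda_1'-d)+O(n/\log n).
\end{align*}
Stacking the rectangles of the different classes proves the lemma.
\end{proof}

\noindent{\bf Proof of Theorem \ref{t1}:}
Let $\mu(\FF)$ be the average of $\log(XY)$ over $\FF$, and let $N=|\FF|$. Since
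$\lambda_1+\lambda_1'=u(2\log u-\log(XY))$, Theorem \ref{t2} can be written as
\begin{equation}\label{mu}
\begin{split}
A(\FF)&=\tfrac12su^2N\bigl(2\log u-\mu(\FF)+O((\log n)^{-1/4})\bigr),\\
A_0(\FF)&=su^2N\bigl(2\log u-\mu(\FF)-s+O((\log n)^{-1/4})\bigr).
\end{split}
\end{equation}
We claim that, uniformly for $p(n)/\log n\le N\le10p(n)/\log n$,
\begin{equation}\label{best}
\max_{|\FF|=N}\mu(\FF)=2\log(\Lambda/2)+O(\log\Lambda/\Lambda).
\end{equation}
By Lemma \ref{l1}, I, there are $(e^4+o(1))p(n)/\log n\ge N$ shapes with
$X,Y\ge\Lambda/2-2$. This gives the lower bound in (\ref{best}).

For the upper bound put $\tau=\Lambda+2\log\Lambda$. By the same part of the
lemma,
\[
\Pr(X+Y\ge\tau)\le\sum_{i=0}^{\lfloor\tau\rfloor}
\Pr\bigl(X\ge i,\ Y\ge\max(\tau-i-1,0)\bigr)
=O(\tau e^{-\tau})=O\Bigl(\frac1{\Lambda\log n}\Bigr).
\]
Split a family of size $N$ into three groups.
\begin{itemize}
\item Shapes with $X+Y<\tau$ have $\log(XY)\le2\log(\tau/2)$.
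\item The remaining typical shapes form a fraction $O(1/\Lambda)$ of the family,
and have $\log(XY)\le2\log(5\Lambda)=2\log(\Lambda/2)+O(1)$.
\item All other shapes form a fraction $O((\log n)^{-4})$ of the family, and have
$\log(XY)\le2\log u$.
\end{itemize}
Averaging proves (\ref{best}).

Now
\[
2\log u-2\log(\Lambda/2)=\log n-2\log\Lambda+\log(24/\pi^2),
\]
and the $n\times p(n)$ rectangle has area $c^2u^2p(n)$. Some $N$ distinct shapes
fit in it exactly when $\min_{|\FF|=N}A(\FF)$ is at most this area, and likewise
for translations and $A_0$. The constants $2c^2/s=\pi^2/(3\log2)$ and
$c^2/s=\pi^2/(6\log2)$ both lie strictly between $1$ and $10$. Hence, by
(\ref{mu}) and (\ref{best}), both $M(n)$ and $M_0(n)$ lie in the range of $N$
considered above, and they have the stated values. \hfill$\Box$

\medskip
\noindent{\bf Proof of Corollary \ref{c1}:}
Let $\FF$ consist of all $p(n)$ shapes. By Lemma \ref{l1}, I, the distribution
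functions of $X$ and $Y$ are within $O(e^{-\sqrt{\log n}})$ of that of a standard
exponential variable, whose logarithm has mean $-\gamma$. By I and II, the values
outside $[(\log n)^{-5},5\Lambda]$ contribute $O((\log n)^{-4})$ to the means of
$\log X$ and $\log Y$. Therefore $\mu(\FF)=-2\gamma+o(1)$. Substitute this in
(\ref{mu}), use $2\log u=\log n+\log(6/\pi^2)$, and divide by $n=c^2u^2$.
\hfill$\Box$

\end{document}
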